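\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand\Supp{\operatorname{Supp}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\RHom{\operatorname{RHom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Rad{\operatorname{Rad}}
\newcommand\height{\operatorname{height}}
\newcommand\depth{\operatorname{depth}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Rlim{\operatorname{Rlim}}
\newcommand\RG{{\rm R}\Gamma}
\newcommand\Lt{\otimes^{\rm L}}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
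\newcommand\fq{\mathfrak q}
\newcommand\fb{\mathfrak b}
\newcommand\fv{\mathfrak v}
\newcommand\fx{\mathfrak x}
\newcommand\fP{\mathfrak P}
\newcommand\fQ{\mathfrak Q}

\begin{document}
\title[Self-extensions of local cohomology]{On cohomologically complete intersections and self-extensions of local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of an $n$-dimensional Gorenstein local ring $R$ whose minimal primes all have height $c$. We prove that $H^i_I(R)=0$ for all $i\neq c$ if and only if the module $H=H^c_I(R)$ has no self-extensions. Nothing is assumed about $I$ on the punctured spectrum. For complete $R$ it is enough that $\Ext^i_R(H,H)=0$ for $1\le i\le\max\{2,n-1\}$, and this bound is optimal for every $n\geq 1$. We also settle a problem and a conjecture of Hellus and Schenzel on the Bass numbers of $H$. The results hold for the canonical module of any Cohen--Macaulay local ring.
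\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a proper ideal of height $c$ in a local ring $(R,\fm,k)$. Following Hellus and Schenzel \cite{HS}, we call $I$ a \emph{cohomologically complete intersection} if $H^i_I(R)=0$ for all $i\neq c$. In a Cohen--Macaulay ring every set-theoretic complete intersection has this property.

For Gorenstein $R$, Hellus and Schenzel found that the property can be read off from the single module $H=H^c_I(R)$. If $I$ is a complete intersection on the punctured spectrum, it is equivalent to a condition on the Bass numbers of $H$ at $\fm$ \cite[Theorem 0.1]{HS}. Without that hypothesis the criterion fails \cite[Example 4.1]{HS}, and they use instead all Bass numbers at all primes of $V(I)$ \cite[Theorem 3.2]{HS}. These criteria were extended to modules by Zargar \cite{Z}, Mahmood \cite{M1} and Hellus and Schenzel \cite{HS2}. A version for Betti numbers is given in \cite{M2}. The extensions again involve a condition at every prime of $V(I)$.

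The last assertion of \cite[Theorem 0.1]{HS} is a necessary condition of a different kind. For a cohomologically complete intersection, $\End_R(H)$ is the $I$-adic completion of $R$ and $\Ext^i_R(H,H)=0$ for $i>0$ (see also \cite{HSt,MZ}). We know of no converse in the literature. Our main result is that the vanishing of these $\Ext$ modules is already sufficient, with no hypothesis on the punctured spectrum and none on $\End_R(H)$. We write $\mu^i(\fp,\cdot)$ for Bass numbers and put $h(\fp)=\height\fp-c$.

\begin{theorem}\label{main}
Let $(R,\fm)$ be an $n$-dimensional Cohen--Macaulay local ring with canonical module $\omega$, for instance a Gorenstein ring with $\omega=R$. Let $I\subseteq\fm$ be an ideal, $c=\height I$ and $H=H^c_I(\omega)$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $H^i_I(R)=0$ for all $i\neq c$.
\item[(ii)] $\Supp H=V(I)$ and $\Ext^i_R(H,H)=0$ for $1\le i\le n+1$.
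\item[(iii)] $\Supp H=V(I)$ and $\Ext^i_{\hat R}(H\otimes\hat R,H\otimes\hat R)=0$ for $1\le i\le\max\{2,n-1\}$.
\item[(iv)] $\mu^i(\fp,H)=\delta_{i,h(\fp)}$ for all $\fp\in V(I)$ and all $i\le\max\{2,h(\fp)\}$.
\end{enumerate}
For every $n\ge1$ the bound in {\rm(iii)} is optimal, even among Gorenstein rings. The bound in {\rm(iv)} cannot be replaced by $h(\fp)$.
\end{theorem}

The equality $\Supp H=V(I)$ says that all minimal primes of $I$ have height $c$. It cannot be omitted, because $H$ ignores the other components. Condition (iv) answers \cite[Problem 4.5]{HS}, which asks whether the range $i\le h(\fp)$ suffices. It does not, but the only correction needed is $\mu^2(\fp,H)=0$ at the primes with $h(\fp)=1$.

The difficulty in (ii) and (iii) is that $\Ext^i_R(H,H)$ does not commute with localization, so induction on the dimension is not available. We work from the closed point downwards. First we show that the vanishing makes the derived $\fm$-adic completion of $H$ a complex with finitely generated cohomology. This complex can be localized, and a connectedness argument identifies it with a shift of $\hat\omega$. A separate finiteness argument excludes the remaining primes.

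We also prove \cite[Conjecture 2.7]{HS}: the natural map $\Ext^{n-c}_R(k,H)\to k$ is never zero (Theorem \ref{conj}). Schenzel \cite{S} proved this for regular rings containing a field; see \cite{MS,M3} for further work. Our proof is a short application of big Cohen--Macaulay modules, in the spirit of Hochster's work on canonical elements \cite[Section 4]{Ho2}. It is not needed for (ii) and (iii).

\section{Preliminaries}

Throughout, $(R,\fm,k)$ is a Cohen--Macaulay local ring of dimension $n$ with canonical module $\omega$, and $(\cdot)^\vee$ is the Matlis dual. We work in the derived category with cohomological indexing. For a complex $M$, the numbers $\inf M$ and $\sup M$ are the extreme degrees of its cohomology, and
\[
\depth M=\inf\RHom_R(k,M)=\inf\RG_\fm M .
\]
A complex is \emph{finite} if its total cohomology is finitely generated. For an ideal $J$ let $\Lambda_J=\RHom_R(\RG_JR,\cdot)$ be the derived completion. We call $M$ \emph{$J$-complete} if $M\to\Lambda_JM$ is an isomorphism. The following facts are standard (see \cite{SS,FI,F}).

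\begin{proposition}\label{facts}
\begin{enumerate}
\item[(a)] One has $\Lambda_J\RG_J\simeq\Lambda_J$, $\RG_J\Lambda_J\simeq\RG_J$ and $\Lambda_J\Lambda_{J'}\simeq\Lambda_{J+J'}$. The five complexes
\begin{gather*}
\Lambda_J\RHom(M,M'),\quad \RHom(M,\Lambda_JM'),\quad \RHom(\Lambda_JM,\Lambda_JM'),\\
\RHom(\RG_JM,M'),\quad \RHom(\RG_JM,\RG_JM')
\end{gather*}
are naturally isomorphic. A complex is $J$-complete if and only if its cohomology modules are. For finite $M$ one has $\Lambda_JM\simeq M\otimes\hat R^J$.
\item[(b)] One has $\sup\Lambda_JM\le\sup M$. If $M$ is $J'$-complete and $\Rad J=\Rad(J',y_1,\dots,y_r)$, then $\inf\Lambda_JM\ge\inf M-r$.
\item[(c)] For bounded $M$ one has $\sup\Lambda_\fm M=\sup(k\Lt M)$.
\item[(d)] If $R$ is complete, then $\RHom(M,\omega)\simeq(\RG_\fm M)^\vee[-n]$ for every $M$, and $\Lambda_\fm(G^\vee)[-n]\simeq\RHom(G,\omega)$ for every module $G$.
\item[(e)] For nonzero finite complexes $M$ and $M'$ one has
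\begin{gather*}
\depth\RHom(M,M')=\depth M'-\sup M,\qquad \depth M=n-\sup\RHom(M,\omega),\\
\sup\RG_\fm M=n-\inf\RHom(M,\omega)=\sup\nolimits_{\fq}\,(\dim R/\fq+\sup M_\fq).
\end{gather*}
\end{enumerate}
\end{proposition}

By Hartshorne's theorem \cite{H1}, the punctured spectrum of $R$ is connected when $n\ge2$. In particular, suppose that $\Spec R$ is covered by two nonempty closed sets, each a union of irreducible components. Then their intersection contains a prime of height at most one.

We write $\Supp M$ for the support of the cohomology of $M$. For bounded $M$, let $\supp M$ be the set of primes $\fp$ with $\RG_\fp M_\fp\not\simeq0$. These are the primes for which $E(R/\fp)$ occurs in the minimal injective resolution of $M$. We abbreviate
\[
\Phi^i_\fp(U,M)=\Ext^i_R(R/\fp,\RHom_R(U,M)).
\]

\begin{lemma}\label{kunneth}
Let $M$ be bounded, let $\fp$ be a prime and $\kappa=k(\fp)$. Suppose that no prime of $\supp M$ strictly contains $\fp$. Then, naturally in the bounded complex $U$,
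\[
\Phi^i_\fp(U,M)\simeq\prod_a\Hom_\kappa\bigl(H^a(\kappa\Lt U),\Ext^{a+i}_{R_\fp}(\kappa,M_\fp)\bigr).
\]
\end{lemma}

\begin{proof}
The minimal injective resolution shows that $\RHom_R(R/\fp,M)\simeq\RHom_{R_\fp}(\kappa,M_\fp)$. This is a complex of $\kappa$-vector spaces, hence the direct sum of its shifted cohomology. The formula follows by adjunction.
\end{proof}

The next lemma treats the finitely generated analogue of our problem.

\begin{lemma}\label{coherent}
Let $S\not\simeq0$ be a finite complex and let $f:S\to\omega$ be a morphism that is not an isomorphism. Suppose that $f_*:\Ext^j(S,S)\to\Ext^j(S,\omega)$ is bijective for $j\le0$ and that $\Ext^1(S,S)=0$. Then there is a prime $\fq$ of height one such that $f_\fq$ is not an isomorphism, $\Ext^2(S,S)_\fq\neq0$, and $\Ext^j(S,S)_\fq$ has finite length for all $j\ge1$.
\end{lemma}

\begin{proof}
Let $L$ be the cone of $f$. The hypotheses give $\Ext^j(S,L)=0$ for $j\le0$. Choose $\fq$ minimal in $\Supp S\cap\Supp L$ and replace $R$ by $R_\fq$. The two supports now partition the punctured spectrum. At each of its points $S$ is either zero or $\omega$, which gives the assertion on finite length. The cohomology of $\RHom(S,L)$ also has finite length, so
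\begin{equation}\label{ineq}
1\le\inf\RHom(S,L)=\depth L-\sup S .
\end{equation}
Since $\Hom(S,\omega)\simeq\End(S)\neq0$, we have $\sup S\ge0$. Therefore $\sup L\le\sup S$.

If $\Supp L=\{\fm\}$, then $\depth L=\inf L\le\sup S$, contrary to \eqref{ineq}. So $L$ is isomorphic to $\omega$ at some non-maximal prime. Then $\depth L\le n$ by \ref{facts}(e), and $\sup S<n$. If $\Supp S=\{\fm\}$, then $\Hom(S,\omega)\simeq H^n(S)^\vee=0$, which is false. Hence the punctured spectrum is disconnected, and $n=1$.

Now \eqref{ineq} forces $\sup S=0$, $\depth L=1$ and $\Ext^1(S,L)\ne0$. The triangle $S\to\omega\to L$ gives $\depth S\ge1$, so $\Ext^1(S,\omega)=0$. Thus $\Ext^1(S,L)$ embeds in $\Ext^2(S,S)$.
\end{proof}

\section{The truncation complex and its completions}

Let $c=\height I$, $d=n-c$, $H=H^c_I(\omega)$ and $Y=H[-c]$. As in \cite[Section 2]{HS}, the \emph{truncation complex} $C$ is defined by the triangle
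\begin{equation}\label{trunc}
Y\to\RG_I\omega\to C,\qquad \inf C>c.
\end{equation}
The cohomological dimension of a finitely generated module depends only on its support \cite{DNT}. So $I$ is a cohomologically complete intersection if and only if $C\simeq0$.

Let $E^\cdot$ be the minimal injective resolution of $\omega$. Then $H\subseteq\Gamma_I(E^c)=\bigoplus_\fP E(R/\fP)$, where $\fP$ runs over the primes of height $c$ in $V(I)$, and $H_\fP=E(R/\fP)$. Thus $\Supp H=V(I)$ if and only if all minimal primes of $I$ have height $c$. \emph{We assume this for the rest of the section.} The assumption passes to $A=\widehat{R_\fp}$ for every $\fp\in V(I)$.

For such $\fp$ and a complex $M$, put $M^\wedge_\fp=\Lambda_{\fp A}(M\otimes A)$. As a complex over $R$ this is $\Lambda_\fp(M_\fp)$, and
\[
\RHom_A(U^\wedge_\fp,M^\wedge_\fp)\simeq\RHom_R(U,M^\wedge_\fp).
\]
Completing $Y\to\omega$ gives a morphism
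\[
f(\fp):S(\fp)=Y^\wedge_\fp\longrightarrow\omega_A .
\]
We write $f:S\to\hat\omega$ for $f(\fm)$. We also put $B=\End_R(H)$ and $\fb(\fp)=\Ann_A(H\otimes A)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The map $\Ext^j(Y,Y)\to\Ext^j(Y,\omega)$ is bijective for $j\le0$. The associated primes of $B$ are minimal primes of $R$.
\item[(b)] The ideal $\fb(\fp)$ is the annihilator of $f(\fp)$, and it kills $S(\fp)$. The set $V(\fb(\fp))$ is the union of those components of $\Spec A$ that contain a component of $V(IA)$.
\item[(c)] One has $\sup(k(\fp)\Lt Y)\ge0$ and $\sup\RG_\fp Y_\fp\le\height\fp$.
\item[(d)] If $S(\fp)$ is finite over $A$, then $\Supp S(\fp)=V(\fb(\fp))$, and $\sup S(\fp)_\fQ\ge0$ for every $\fQ$ in this set.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (a) follows from \eqref{trunc}, because $\Ext^j(Y,C)=0$ for $j\le0$ (cf. \cite[Lemma 2.8]{HS}). For the second, note that $B$ embeds in the flat module $\prod_\fP\End(E(R/\fP))=\prod_\fP\widehat{R_\fP}$.

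By (a) applied to $A$ we have $\Hom_A(S(\fp),\omega_A)\simeq\End_A(H\otimes A)$, and $f(\fp)$ corresponds to the identity. Moreover $\fb(\fp)$ is the kernel of $A\to\prod A_\fP$, the product being taken over the minimal primes of $IA$. This proves (b).

A nonzero morphism to a module has a source with $\sup\geq0$. Applied to $f(\fp)$, this gives the first claim of (c) by \ref{facts}(c). Applied to the localizations of $f(\fp)$, it gives (d). The second claim of (c) holds because $\dim H_\fp\le h(\fp)$.
\end{proof}

For the rest of the section we assume in addition that
\begin{equation}\label{hyp}
c\ge1,\qquad N\ge\max\{1,n-1\},\qquad \Ext^i_R(H,H)=0\ \text{ for }1\le i\le N .
\end{equation}
In particular $N\ge d$. Put $X=\RHom_R(H,H)$ and $Z=\tau_{\ge1}X$. There is a triangle $B\to X\to Z$ of $I$-complete complexes, and $\inf Z\ge N+1$.

The module $H$ is the union of the finitely generated modules $K_s=0:_HI^s\simeq\Ext^c_R(R/I^s,\omega)$. Put $Y_s=K_s[-c]$. The module $B_s=\Hom_R(K_s,H)=\End_R(K_s)$ is finitely generated.

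\begin{lemma}\label{restr}
\begin{enumerate}
\item[(a)] For every prime $\fp$, every $s$ and every $i\le N$, the image of $\Phi^i_\fp(Y,Y)\to\Phi^i_\fp(Y_s,Y)$ is finitely generated.
\item[(b)] The complex $F=\Lambda_\fm Z$ is isomorphic to $\tau_{\ge1}\RHom_{\hat R}(S,S)$, and $\inf F\ge N+1-d$. The map $f_*:\Ext^j_{\hat R}(S,S)\to\Ext^j_{\hat R}(S,\hat\omega)$ is bijective for $j\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $i\le N$ the map $\Ext^i(R/\fp,B)\to\Ext^i(R/\fp,X)$ is onto. The composite $B\to X\to\RHom(K_s,H)$ factors through $B_s$. So the image in question lies in the image of the finitely generated module $\Ext^i(R/\fp,B_s)$.

(b) By \ref{facts}(b) we have $\inf F\ge N+1-d\ge1$ and $\sup\Lambda_\fm B\le0$. Hence $\Lambda_\fm B\to\RHom_{\hat R}(S,S)\to F$ is the truncation triangle. It remains to show that the cone of $\Lambda_\fm B\to\Lambda_\fm\RHom(Y,\omega)\simeq\RHom_{\hat R}(S,\hat\omega)$ has $\inf\ge1$.

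The Milnor sequence embeds $\varprojlim^1B_s$ in $\Ext^1(H,H)=0$, so $B\simeq\Rlim B_s$. The complex $\Hom(Y_s,E^\cdot)$ starts in degree $0$, and its module of cycles in that degree is $B_s$. The quotient $U_s=\Hom(Y_s,E^\cdot)/B_s$ is therefore finite with $\inf U_s\ge1$. The cone of $B\to\RHom(Y,\omega)$ is $\Rlim U_s$. Since $\Lambda_\fm$ commutes with $\Rlim$, the completed cone is $\Rlim(U_s\otimes\hat R)$, and this has $\inf\ge1$.
\end{proof}

\begin{proposition}\label{finite}
The complex $S$ is finite over $\hat R$.
\end{proposition}

\begin{proof}
Let $\sigma=\sup(k\Lt Y)$, so that $\sigma\ge0$.

Suppose first that $\sigma\ge1$. Choose $s$ such that $H^\sigma(k\Lt Y_s)\to H^\sigma(k\Lt Y)$ is nonzero. By Lemma \ref{kunneth}, the image of $\Phi^i_\fm(Y,Y)\to\Phi^i_\fm(Y_s,Y)$ contains a copy of $\Ext^{\sigma+i}(k,Y)$. By \ref{restr}(a), $\Ext^j(k,Y)$ is finite dimensional for $j\le N+\sigma$, hence for $j\le n$. The minimal injective resolution shows that $H^j_\fm(Y)$ is Artinian for $j\le n$. It vanishes for $j>n$. So $S\simeq\Lambda_\fm\RG_\fm Y$ is finite by \ref{facts}(d).

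Now let $\sigma=0$, so that $\sup S=0$. Let $L$ be the cone of $f$ and let $M\subseteq\hat\omega$ be the image of $H^0(f)$. Since $f$ is determined by $H^0(f)$, we have $\Ann M=\Ann f=\fb(\fm)$. By \ref{restr}(b) we have $\Ext^j_{\hat R}(S,L)=0$ for $j\le-1$.

Suppose that $j=\inf L\le-1$. Then $H^j(L)$ embeds in $H^{j+1}(S)$, so it is killed by $\Ann M$. An associated prime of $H^j(L)$ thus lies in the support of the finitely generated module $M$. It follows that
\[
0\ne\Hom(M,H^j(L))\subseteq\Hom(H^0(S),H^j(L))=\Ext^j(S,L),
\]
a contradiction. Hence $\inf L\ge0$ and $S\simeq M$.
\end{proof}

The next result deals with the non-maximal primes.

\begin{proposition}\label{nonmax}
Let $M$ be a finite complex over $R$ with $\inf\RHom(M,\omega)\ge0$, and let $\bar C$ be the cone of a morphism $Y\to\RG_IM$. If $\fp\ne\fm$ is a maximal element of $\supp\bar C$, then
\[
N\le\depth\bar C_\fp\le\sup\RG_\fp\bar C_\fp\le\height\fp .
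\]
\end{proposition}

\begin{proof}
The middle inequality is clear. The last one follows from \ref{basic}(c) and from \ref{facts}(e) applied to $M_\fp$.

For the first, consider the restriction $\rho:\Phi^i_\fp(Y,\bar C)\to\Phi^i_\fp(Y_s,\bar C)$ and the exact sequence
\[
\Phi^i_\fp(Y_s,M)\to\Phi^i_\fp(Y_s,\bar C)\to\Phi^{i+1}_\fp(Y_s,Y).
\]
The left term is finitely generated. If $i<N$, then by \ref{restr}(a) the image of $\rho$ maps to a finitely generated submodule of the right term. So the image of $\rho$ is finitely generated. By Lemma \ref{kunneth} it is also a $k(\fp)$-vector space. Since $\fp\neq\fm$, it is zero by Nakayama's lemma.

On the other hand, let $\sigma=\sup(k(\fp)\Lt Y)\ge0$ and $i=\depth\bar C_\fp-\sigma$. Lemma \ref{kunneth} shows that $\rho\ne0$ for large $s$. Hence $\depth\bar C_\fp-\sigma\ge N$.
\end{proof}

\section{Main results}

We keep the notation of Section 2 and begin with arbitrary $R$.

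\begin{theorem}\label{general}
If $\Supp H=V(I)$ and $\Ext^i_R(H,H)=0$ for $1\le i\le n+1$, then $C\simeq0$. For $c=0$ the vanishing for $i=1,2$ suffices.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. If $c=0$, then $H$ is a nonzero submodule of $\omega$. Lemmas \ref{basic}(a) and \ref{coherent} give $H=\omega$. So $I$ is nilpotent and $C\simeq0$.

Let $c\ge1$ and take $N=n+1$. By \ref{restr}(b) we have $\inf F\ge c+2\ge3$. By Proposition \ref{finite} and Lemma \ref{coherent}, $f$ is an isomorphism. Hence $\RG_\fm C\simeq0$, that is, $\fm\notin\supp C$. By Proposition \ref{nonmax} with $M=\omega$, a maximal element of $\supp C$ would have height at least $n+1$. So $\supp C$ is empty.
\end{proof}

The optimal bound needs a closer look at the borderline case of Proposition \ref{nonmax}.

\begin{theorem}\label{sharp}
Let $R$ be complete. If $\Supp H=V(I)$ and $\Ext^i_R(H,H)=0$ for $1\le i\le\max\{2,n-1\}$, then $C\simeq0$.
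\end{theorem}

\begin{proof}
By Theorem \ref{general} we may assume $c\ge1$. Then \eqref{hyp} holds with $N=\max\{2,n-1\}$, and $S$ is a finite complex over $R$.

\emph{Step 1. The map $f_\fP$ is an isomorphism for each minimal prime $\fP$ of $I$, and $\Ext^1(S,S)=0$.}

Since $C_\fP\simeq0$, the composite $Y_\fP\to S_\fP\to\omega_\fP$ becomes an isomorphism under $\RG_\fP$. So $f\otimes\widehat{R_\fP}$ is a split epimorphism. The projector onto the complementary summand is killed by $f_*$. But $f_*$ is injective on $\End(S)\otimes\widehat{R_\fP}$ by \ref{restr}(b). So that summand vanishes and $f_\fP$ is an isomorphism. In particular $F_\fP\simeq0$.

Suppose that $H^1(F)=\Ext^1(S,S)$ has an associated prime $\fq$. Then $\Ext^1(R/\fq,F)\ne0$. Put $r=\dim R/(I+\fq)$. The complex $\RHom(R/\fq,Z)$ is $(I+\fq)$-complete, and its $\fm$-completion is $\RHom(R/\fq,F)$. By \ref{facts}(b) we get $1\ge N+1-r$, so $r\ge d$. Thus $\fq$ lies in a minimal prime $\fP$ of $I$, which contradicts $F_\fP\simeq0$.

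\emph{Step 2. Comparison of $Y$ with $S$.}

The completion map $Y\to S$ factors through $\RG_IS$. Let $\bar C$ be the cone of $Y\to\RG_IS$, and put $W=\RHom(Y,\bar C)$. Then $\fm\notin\supp\bar C$, and $W$ is the cone of $X\to\Lambda_\fm X$. The module $B=H^0\RHom(Y,\omega)$ is $\fm$-complete because $\omega$ is. So there is a triangle
\begin{equation}\label{ZFW}
Z\to F\to W .
\end{equation}

For $\fp\in V(I)$ with $\dim R/\fp=1$ put
\[
A=\widehat{R_\fp},\qquad L(\fp)=\bar C^\wedge_\fp,\qquad W(\fp)=\RHom_A(S(\fp),L(\fp)).
\]
The last two vanish unless $\fp\in\supp\bar C$. Let $J\supseteq I$ be an ideal with $\dim R/J\le1$. The minimal injective resolution of $\bar C$ gives $\RG_J\bar C\simeq\bigoplus\RG_\fp\bar C_\fp$, where $\fp$ runs over the one-dimensional primes containing $J$. Therefore
\begin{equation}\label{curve}
\Lambda_JW\simeq\bigoplus\nolimits_\fp W(\fp).
\end{equation}

We have $\RHom(S,\omega)\simeq\RHom(Y,\omega)$. This complex has $\inf\geq0$ and its $H^0$ is $B$. So Proposition \ref{nonmax} applies with $M=S$. Every maximal element $\fp$ of $\supp\bar C$ therefore has height $n-1$, and $\RG_\fp\bar C_\fp$ is concentrated in degree $n-1$. By \ref{basic}(c), $H^{n-1}_\fp(\bar C_\fp)$ is a quotient of $H^{n-1}_\fp(S_\fp)$. Its Matlis dual $G$ over $A$ is thus a submodule of the finitely generated module $B\otimes A$. By \ref{facts}(d),
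\[
L(\fp)\simeq\RHom_A(G,\omega_A).
\]
The triangle $S(\fp)\to S\otimes A\to L(\fp)$ now shows that $S(\fp)$ is finite.

By Lemma \ref{basic}, both $\Supp S(\fp)$ and $\Supp L(\fp)=\Supp G$ are unions of components of $\Spec A$. Their intersection is $\Supp W(\fp)$. For $\fQ$ in this intersection, \ref{facts}(e) and \ref{basic}(d) give
\begin{equation}\label{depthW}
\depth W(\fp)_\fQ=\height\fQ-\sup S(\fp)_\fQ\le\height\fQ .
\end{equation}

\emph{Step 3. Let $\fq$ be a prime of height one with $I\not\subseteq\fq$. Then no prime of any $\Supp W(\fp)$ lies over $\fq$, and $\depth F_\fq\ge3$.}

Here $r=\dim R/(I+\fq)\le n-2$. Adjoin $\max\{r-1,0\}$ elements to $I+\fq$ to obtain a proper ideal $J$ with $\dim R/J\le1$. By prime avoidance, $J$ can be chosen inside any prescribed one-dimensional prime containing $I+\fq$. By \ref{facts}(b),
\[
\inf\Lambda_J\RHom(R/\fq,Z)\ge N+1-\max\{r-1,0\}\ge3 .
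\]
Apply $\Lambda_J\RHom(R/\fq,\cdot)$ to \eqref{ZFW}, and use \eqref{curve} and $\Lambda_JF\simeq F$. It follows that
\begin{equation}\label{compare}
\Ext^j_R(R/\fq,F)\to\bigoplus\nolimits_{\fp\supseteq J}\Ext^j_R(R/\fq,W(\fp))
\end{equation}
is bijective for $j\le1$ and injective for $j=2$. For $j\le1$ each summand on the right is then both a finitely generated $R$-module and an $R_\fp$-module. So it vanishes.

Suppose that $\fp\supseteq J$ and that $\fQ\in\Supp W(\fp)$ lies over $\fq$. Since $R$ is excellent, $A_\fQ/\fq A_\fQ$ is regular. Hence $\fq A_\fQ=\fQ_0A_\fQ$ for a prime $\fQ_0$ of height one. As $\fq R_\fq$ is the radical of a principal ideal, so is $\fQ_0A_\fQ$. The ring $A_\fQ$ is equidimensional, so by the principal ideal theorem each of its minimal primes is contained in $\fQ_0$. Thus $\fQ_0$ lies in both $\Supp S(\fp)$ and $\Supp L(\fp)$. By \eqref{depthW}, $\Ext^j_R(R/\fq,W(\fp))_{\fQ_0}\ne0$ for some $j\le1$, a contradiction. Since $\fp$ could be prescribed, this proves the first claim.

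It follows that the right side of \eqref{compare} vanishes after tensoring with $R_\fq$. Hence $\Ext^j_R(R/\fq,F)_\fq=0$ for $j\le2$, which is the second claim.

\emph{Step 4. Conclusion.}

Suppose that $f$ is not an isomorphism. By Step 1 and Lemma \ref{coherent}, there is a prime $\fq$ of height one with $\depth F_\fq=2$ such that $f_\fq$ is not an isomorphism. By Step 1 it is not minimal over $I$, so $I\not\subseteq\fq$. This contradicts Step 3. Therefore $S\simeq\omega$, $F\simeq0$, $\bar C\simeq C$ and $W\simeq Z[1]$.

Suppose that $C\not\simeq0$, and let $\fp$ be maximal in $\supp C$. Then $\dim R/\fp=1$ by Step 2. Choose $J=(I,y_1,\dots,y_{d-1})\subseteq\fp$ with $\dim R/J=1$. By \eqref{curve} and \ref{facts}(b),
\[
\inf W(\fp)\ge N-d+1\ge1.
\]
By \eqref{depthW}, the sets $\Supp S(\fp)$ and $\Supp L(\fp)$ have no common component. They are nonempty and cover $\Spec A$. So they meet in a prime $\fQ$ of height one, which contains two distinct minimal primes.

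Let $\fq=\fQ\cap R$. If $\fq$ were minimal, then $\fq A_\fQ$ would be a nilpotent prime ideal, and $A_\fQ$ would have only one minimal prime. So $\height\fq=1$, and Step 3 gives $I\subseteq\fq$. Thus $\fQ$ is minimal over $IA$. By Lemma \ref{basic}, every component through $\fQ$ lies in $\Supp S(\fp)$. One of them lies in $\Supp L(\fp)$, a contradiction.
\end{proof}

We turn to Bass numbers. We use the theorem of Hochster \cite{Ho1} and Andr\'e \cite{A} that every complete local domain has a module $M\ne\fm M$ on which a system of parameters is a regular sequence.

\begin{theorem}\label{conj}
For every proper ideal $I$, the natural map $\Ext^d_R(k,H)\to\Ext^n_R(k,\omega)\simeq k$ is surjective. Consequently, for all $\fp\in\Supp H$ and all $i$,
\begin{equation}\label{bass}
\mu^i(\fp,H)=\delta_{i,h(\fp)}+\mu^{i+c-1}(\fp,C).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $R$ is complete. Choose a prime $\fP\supseteq I$ with $\dim R/\fP=d$, and a module $M$ over $R/\fP$ as above. Then $\RG_\fm M$ is concentrated in degree $d$. So $\RHom_R(M,\omega)\simeq M'[-c]$, where the module $M'=H^d_\fm(M)^\vee$ is killed by $I$.

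Since $M\ne\fm M$, the surjection $R\to k$ factors through $M$. Dualizing, we see that a generator of $\Ext^n_R(k,\omega)$ factors as $k[-n]\to M'[-c]\to\omega$. The second map factors through $\RG_I\omega$. It then factors through $Y$, because $\Hom(M'[-c],C)=0$. This proves the surjectivity.

For $\fp\in\Supp H$ we have $\height IR_\fp=c$. Apply the first part to $R_\fp$ and use the long exact sequence of \eqref{trunc}. This gives \eqref{bass}.
\end{proof}

\begin{theorem}\label{typeone}
If $\mu^i(\fp,H)=\delta_{i,h(\fp)}$ for all $\fp\in V(I)$ and all $i\le\max\{2,h(\fp)\}$, then $C\simeq0$.
\end{theorem}

\begin{proof}
The hypothesis gives $\Supp H=V(I)$. Suppose that $C\not\simeq0$. After localizing and completing at a minimal element of $\Supp C$, we may assume that $R$ is complete and $\Supp C=\{\fm\}$. By \eqref{bass},
\[
n\ge\inf C=\depth C\ge c+\max\{2,d\}.
\]
Hence $d\ge2$ and $C\simeq H^n_I(\omega)[-n]$.

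We use the Hartshorne--Lichtenbaum theorem in the form of \cite[Proposition 1.7]{HS}. It says that $G=H^n_I(\omega)^\vee$ is finitely generated, and that its associated primes are minimal primes $\fq'$ of $R$ for which $I+\fq'$ is $\fm$-primary. Put $L=\Lambda_\fm C\simeq\RHom(G,\omega)$. The triangle $S\to\omega\to L$ shows that $S$ is finite. Since $\Supp L\cap V(I)=\{\fm\}$, we have $\RG_IL\simeq\RG_\fm L\simeq C$. Therefore $Y\simeq\RG_IS$.

The sets $\Supp S$ and $\Supp L$ are unions of components and cover $\Spec R$. So they share a prime $\fq$ of height at most one. Let $K$ be the Koszul complex on generators of $\fq$, placed in degrees $\le0$. As $I+\fq$ is $\fm$-primary,
\[
Y\otimes K\simeq\RG_I(S\otimes K)\simeq\RG_\fm(S\otimes K).
\]
The left side has $\sup\le c$. By \ref{facts}(e) and \ref{basic}(d), the right side has $\sup\ge\dim R/\fq\ge n-1$. This contradicts $d\ge2$.
\end{proof}

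\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). For a minimal prime $\fP$ of $I$ we have $H^{\height\fP}_I(\omega)\ne0$, so $\Supp H=V(I)$. Since $Y\simeq\RG_I\omega$, we get $\RHom(H,H)\simeq\Lambda_I\RHom(\omega,\omega)\simeq\hat R^I$ and $\mu^i(\fp,H)=\mu^{i+c}(\fp,\omega)$ for $\fp\in V(I)$. This gives (ii) and (iv). Condition (i) is unaffected by completion, so (iii) follows too. The converses are Theorems \ref{general}, \ref{sharp} and \ref{typeone}. The statements on the bounds are proved in the next section.
\end{proof}

\section{Examples and Remarks}

The first example shows that the number $2$ is needed in both (iii) and (iv).

\begin{example}\label{node}
Let $R=k[[x,y,z_2,\dots,z_n]]/(xy)$ with $n\ge1$, and let $I=xR$. Then $c=0$ and $H=yR\simeq R/xR$, so $\Supp H=V(I)$. Since $I$ is not nilpotent, it is not a cohomologically complete intersection. The periodic free resolution of $R/xR$ gives $\Ext^1_R(H,H)=0$.

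For $n=1$ we have $H\simeq k[[y]]$, and
\[
\mu^0(xR,H)=1,\qquad\mu^0(\fm,H)=0,\qquad\mu^1(\fm,H)=1.
\]
So $\mu^i(\fp,H)=\delta_{i,h(\fp)}$ for all $\fp\in V(I)$ and all $i\le h(\fp)$. Hence \cite[Problem 4.5]{HS}, as posed, has a negative answer.
\end{example}

The second example shows that $n-1$ is needed in (iii). For $n=3$ it is Hartshorne's quadric \cite[\S3]{H2}.

\begin{example}\label{segre}
Let $n\ge3$ and $c=n-2$. Let $D=k[v_1,\dots,v_n]/(g)$, where $g$ is a form of degree $n-2$ that is monic in $v_n$. Let $R$ be the completion of
\[
R_0=k[v_1,\dots,v_n,bv_1,\dots,bv_n]\subset D[b]
\]
at its irrelevant ideal, and let $I=(v_1,\dots,v_{c-1},bv_1,\dots,bv_n)R$. Then $R$ is Gorenstein of dimension $n$, and all minimal primes of $I$ have height $c$. The ideal $I$ is not a cohomologically complete intersection, but $\Ext^i_R(H,H)=0$ for $1\le i\le n-2$.
\end{example}

\begin{proof}
The ring $R_0$ is the Segre product of $D$ and a polynomial ring in two variables. Both factors are Gorenstein, of dimension at least two and with $a$-invariant $-2$. So $R_0$ is Gorenstein of dimension $n$ by \cite[Chapter 4]{GW}. The ring $R/I$ is the completion of $D/(v_1,\dots,v_{c-1})$, which is Cohen--Macaulay of dimension two.

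Put $T=D[b]\otimes_{R_0}R$, $\fv=(v_1,\dots,v_n)R$ and $\fx=(v_1,\dots,v_{c-1},b)T$. Then $I+\fv=\fm$, the module $T/R$ is $\fv$-torsion, and $\Rad IT=\Rad(\fx\cap\fv T)$. By flat base change from $D[b]$, the local cohomology of $T$ with respect to $\fx$, $\fv T$ and $\fx+\fv T$ is concentrated in degree $c$, $c+1$ and $c+2$, respectively. The Mayer--Vietoris sequence gives $H^c_I(T)\simeq H^c_\fx(T)$. Moreover
\begin{equation}\label{depthtwo}
\RG_\fm H^c_\fx(T)\simeq\RG_\fv H^c_\fx(T)\simeq H^n_{\fx+\fv T}(T)[-2].
\end{equation}
The map $H\to H^c_I(T)$ has $\fm$-torsion kernel and cokernel. Its target has depth two, and $\depth H\ge2$ by \eqref{trunc}. So it is an isomorphism, and $H\simeq H^c_\fx(T)$.

By \eqref{depthtwo} we have $H^2_\fm(H)\simeq H^{n-1}_{D_+}(D)\otimes_kH^1_b(k[b])$. This $R$-module has an infinite dimensional socle, so it is not $H^n_\fm(R)$. Hence $C\not\simeq0$.

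Define a complex $M$ over $T$ by the triangle $M\to T\Lt_RH\to H$, where $T$ acts on the first factor and the second map is the multiplication. This map splits over $R$. So, as complexes over $R$,
\[
M\simeq(T/R)\Lt_RH\simeq\RG_\fx\bigl((T/R)\Lt_RT\bigr)[c],
\]
where $\fx$ acts on the second factor. The cohomology of $(T/R)\Lt_RT$ is $\fv$-torsion, so $\RG_\fx$ agrees with $\RG_{bT}$ on it. Thus $M$ has $\fv$-torsion cohomology and $\sup M\le1-c$. By \eqref{depthtwo},
\[
\inf\RHom_T(M,H)=\inf\RHom_T(M,\RG_\fv H)\ge c+1 .
\]
Now consider the triangle
\[
\RHom_T(H,H)\to\RHom_R(H,H)\to\RHom_T(M,H).
\]
Its first term is $\Lambda_\fx T$, a module in degree zero. Hence $\Ext^i_R(H,H)=0$ for $1\le i\le c$.
\end{proof}

By Theorem \ref{sharp}, the first nonzero self-extension in Example \ref{segre} occurs exactly in degree $n-1$. Since $\dim R/I=2$ there, no bound depending only on $\dim R/I$ is possible.

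Every ring can be tested with the optimal bound after completion, by (iii). If $\Ext$ is computed over a non-complete ring itself, we obtain only the bound $n+1$, and we leave the following open.

\begin{problem}
Can $n+1$ be replaced by $\max\{2,n-1\}$ in Theorem \ref{main}(ii) when $R$ is not complete?
\end{problem}

\end{document}
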